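# Top-Quark Mass Effects in Hadronic Higgs Decay beyond Order $\alpha_s^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, to all orders in $\alpha_s$, two classes of top-quark mass corrections to the $H\to gg$ width of the standard-model Higgs boson. Mass corrections to this width have so far been known only through ${\cal O}(\alpha_s^4)$, two orders short of the heavy-top limit. We obtain the terms $\alpha_s^{k+2}n_l^k$, where $n_l$ counts the light quark flavours, for every $k$ and every $M_H<2M_t$. We also sum the leading logarithms $\alpha_s^{k+2}\ln^{k-1}(M_t^2/M_H^2)$ of the $M_H^2/M_t^2$ correction with their full $n_l$ dependence. They combine into two powers of $\alpha_s(M_t)/\alpha_s(M_H)$, with exponents $31/23$ and $62/69$ for $n_l=5$. The same equations reproduce the leading $M_H^2/M_t^2$ logarithm of the known four-loop Higgs-gluon form factor. The new terms of orders $\alpha_s^5$ and $\alpha_s^6$ are given analytically. They form only part of the mass corrections at these orders, and they change the width by less than $10^{-4}$ for $M_H=125$ GeV.

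&nbsp;

Since its discovery at the CERN Large Hadron Collider [1], the Higgs boson, $H$, has become an object of precision measurements. With $M_H\approx125$ GeV, it decays mostly to hadrons. The gluonic channel has a branching fraction of about 8%, and a future $e^+e^-$ collider would give direct access to it.

The $ggH$ coupling is generated mainly by the top quark. We take the other $n_l$ quarks to be massless and include all final states made of these quarks and gluons. We write
$$
\Gamma(H\to gg)=\frac{G_FM_H^3}{36\pi\sqrt2}\,a^2K,\qquad a=\frac{\alpha_s^{(n_l)}(M_H)}{\pi},\qquad \tau=\frac{M_H^2}{4M_t^2},\qquad L=\ln\frac{M_t^2}{M_H^2},\tag{1}
$$
where $G_F$ is Fermi's constant, $\alpha_s$ is the $\overline{\rm MS}$ coupling, and $M_t$ is the top-quark pole mass.

In the limit $\tau\to0$, the QCD corrections to $K$ were found at ${\cal O}(a)$ in Ref. [2] and at ${\cal O}(a^2)$ by Chetyrkin, Kniehl, and Steinhauser [3]. They have since been extended to ${\cal O}(a^3)$ [4] and ${\cal O}(a^4)$ [5]. In this limit, the highest power of $n_l$ at each order follows from Jamin's analysis of the gluonium correlator [6]. This was recently used in an estimate of the ${\cal O}(a^5)$ term [7].

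Much less is known at finite $\tau$. The ${\cal O}(a)$ correction is available exactly [8] and as a power series [9]. Schreck and Steinhauser [10] computed the ${\cal O}(a^2)$ correction through $\tau^2$. The virtual amplitude has been expanded in $\tau$ at three [11] and four [12] loops. To our knowledge, no power-suppressed term of the inclusive width has been calculated beyond ${\cal O}(a^2)$; see also the survey in Ref. [7].

In this letter, we determine two infinite series of such terms. The first consists of the functions $F_k$ in
$$
K=\sum_{k\ge0}a^k\left[n_l^kF_k(\tau)+{\cal O}(n_l^{k-1})\right].\tag{2}
$$
The second consists of the terms $a^kL^{k-1}$ of the coefficient $r$ in
$$
K=K_0\left[1+r\,\tau+{\cal O}(\tau^2)\right],\tag{3}
$$
where $K_0$ is the heavy-top result with all its logarithms. We shall see that $r$ contains no higher powers of $L$.

For the first series, we apply the dispersive treatment of quark-bubble chains [13] to the off-shell top-quark triangle. For the second, we use the dimension-seven effective Lagrangian [14,15]. Its one-loop renormalization was worked out by Dawson, Lewis, and Zeng [15], and two-loop operator mixing was studied in Ref. [16]. The inclusive width also requires double operator insertions, so that its leading logarithms cannot be read off from the running of the single operators.

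We begin with Eq. (2) and count powers of $n_l$ at fixed $an_l$. After the gluon field is rescaled by the coupling, a gluon propagator dressed with light-quark bubbles is of order $1/n_l$. A gluon self-interaction, or a light-quark loop with at least three gluon legs, is of order $n_l$. Top-quark and ghost loops are of order one. A Higgs self-energy diagram with $I$ dressed propagators and $V$ vertices of order $n_l$ is thus of order $n_l^{V-I}$.

For $\tau<1$, no cut can cross a top-quark line. The two Higgs vertices then lie on different top-quark loops, each with at least two gluon legs. Hence $2I\ge3V+4$, and $I-V\ge2+V/2$. The minimum $I-V=2$ is attained only by two triangles joined by two dressed gluons. Mass renormalization and the decoupling of the top quark from $\alpha_s$ are suppressed by a further factor $1/n_l$.

Let the gluons have momenta $k_i$, and define
$$
u_i=\frac{k_i^2}{M_H^2},\qquad \kappa=1-u_1-u_2,\qquad p=u_1u_2,\qquad\lambda=\kappa^2-4p .
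$$
The triangle is transverse, so that terms proportional to $k_1^\mu$ or $k_2^\nu$ may be dropped. Its Dirac trace is then $4M_t[4\ell^\mu\ell^\nu+k_2^\mu k_1^\nu+g^{\mu\nu}(M_t^2-\ell^2-k_1\cdot k_2)]$, where $\ell$ is the momentum flowing between the gluon vertices. Feynman parametrization gives the well-known off-shell vertex [17]. Normalized to its heavy-top limit, it reads
$$
A\,(k_1\cdot k_2\,g^{\mu\nu}-k_2^\mu k_1^\nu)+2M_H^2\,pB\,g^{\mu\nu},
$$
with
$$
A=3\int dx\,dy\,\frac{1-4xy}{1-4\tau\xi},\qquad
pB=-\frac32\int dx\,dy\,\frac{x(1-2x)u_1+y(1-2y)u_2}{1-4\tau\xi}.\tag{4}
$$
Here $x$, $y$, and $z=1-x-y$ are non-negative, and $\xi=xy+z(xu_1+yu_2)$. The second integral vanishes at $u_2=0$, by antisymmetry under $x\to1-x$ at fixed $y/z$, and likewise at $u_1=0$. Therefore $B$ is regular.

In the physical region $D$, defined by $u_i\ge0$ and $\sqrt{u_1}+\sqrt{u_2}\le1$, we have
$$
0\le\xi\le(x+z\sqrt{u_2})(y+z\sqrt{u_1})\le\frac14,\tag{5}
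$$
since the two factors add up to at most one. The expansions of $A$ and $B$ in $\tau$ thus converge uniformly on $D$ for $|\tau|<1$.

In units of $M_H^2/2$, the two transverse helicity amplitudes are $\kappa A+4pB$, and the longitudinal one is $2\sqrt p\,(A+\kappa B)$. Relative to the heavy-top Born result, the width into two gluons of masses $\sqrt{u_i}\,M_H$ is therefore $\sqrt\lambda\,P$, where
$$
P=(\kappa A+4pB)^2+2p\,(A+\kappa B)^2 .\tag{6}
$$

At the renormalization scale $\mu=M_H$, each renormalized bubble multiplies the gluon propagator by $(an_l/6)[\ln(-k^2/M_H^2)-5/3]$. A chain of $n$ bubbles is then $(an_l/6)^n$ times the $n$th derivative, at $\delta=0$, of
$$
\frac{e^{-5\delta/3}}{-k^2}\left(\frac{-k^2}{M_H^2}\right)^{\delta}
=e^{-5\delta/3}\,\frac{\sin\pi\delta}{\pi}\int_0^\infty\frac{du\;u^{\delta-1}}{uM_H^2-k^2}.\tag{7}
$$
The integral converges for $0<\delta<1$. We insert Eq. (7) for both gluons, with parameters $\delta_1$ and $\delta_2$, and cut the two massive propagators. This yields
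$$
F_k(\tau)=\frac1{6^k}\sum_{n=0}^k\left.\frac{\partial^k\Phi}{\partial\delta_1^n\,\partial\delta_2^{k-n}}\right|_{\delta_1=\delta_2=0},\tag{8}
$$
$$
\Phi=e^{-5(\delta_1+\delta_2)/3}\,\frac{\sin\pi\delta_1\sin\pi\delta_2}{\pi^2}\int_Ddu_1\,du_2\;u_1^{\delta_1-1}u_2^{\delta_2-1}\sqrt\lambda\;P .\tag{9}
$$

To continue Eq. (9) to $\delta_i=0$, we substitute $u_1=XY$ and $u_2=(1-X)(1-Y)$. The unit square covers $D$ twice, and both $\sqrt\lambda$ and the Jacobian equal $|X-Y|$. The integral becomes
$$
\frac12\int_0^1\!\!\int_0^1dX\,dY\,(XY)^{\delta_1-1}[(1-X)(1-Y)]^{\delta_2-1}(X-Y)^2P .
$$
By Eq. (5), $P$ is analytic on the closed square, so that this expression is meromorphic in the $\delta_i$. The factor $(X-Y)^2$ removes the double poles at $\delta_i=0$, and the sines cancel the simple ones. Hence $\Phi$ is analytic near $\delta_i=0$ for all $|\tau|<1$. Equations (4), (6), (8), and (9) thus give every $F_k$ with its exact dependence on $M_t$, and the power series of $F_k$ converges for $\tau<1$.

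Each term of this series can be found in closed form. Using $\int dx\,dy\,x^iy^jz^l=i!\,j!\,l!/(i+j+l+2)!$, we obtain from Eq. (4)
$$
\begin{aligned}
A&=1+\frac{\tau}{30}(18-11\kappa)+\frac{2\tau^2}{105}(24-30\kappa+11\kappa^2-12p)+\cdots,\\
B&=-\frac{\tau}{30}-\frac{2\tau^2}{105}(2-\kappa)+\cdots .
\end{aligned}\tag{10}
$$
All coefficients in $P=\sum_n\tau^nP_n$ are polynomials in $u_1$ and $u_2$. The first three are
$$
\begin{aligned}
P_0&=\lambda+6p,\qquad P_1=\frac65P_0-\kappa\left(\frac{11}{15}\lambda+\frac{24}{5}p\right),\\
6300\,P_2&=8028P_0-\kappa\,(9972\lambda+64224p)+3487\lambda^2+34368\lambda p+76032p^2 .
\end{aligned}\tag{11}
$$
In the variables $X$ and $Y$, the required moments are two-dimensional Selberg integrals [18],
$$
\int_Ddu_1\,du_2\,u_1^{\alpha-1}u_2^{\beta-1}\lambda^{\gamma-1/2}
=\frac{\Gamma(\alpha)\Gamma(\alpha+\gamma)\Gamma(\beta)\Gamma(\beta+\gamma)\Gamma(2\gamma)}{\Gamma(\gamma)\Gamma(\alpha+\beta+\gamma)\Gamma(\alpha+\beta+2\gamma)} .\tag{12}
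$$
Shifting $\alpha$ and $\beta$ shows that an insertion of $\kappa$ multiplies this by $2(\alpha+\gamma)(\beta+\gamma)/[(\alpha+\beta+\gamma)(\alpha+\beta+2\gamma)]$.

With $\delta=\delta_1+\delta_2$, $\eta=\delta_1\delta_2$, and $f=4+2\delta+\eta$, we arrive at
$$
\Phi=\frac{6\,e^{-5\delta/3}\,\Gamma(2+\delta_1)\Gamma(2+\delta_2)}{\Gamma(1-\delta_1)\Gamma(1-\delta_2)\Gamma(3+\delta)\Gamma(4+\delta)}\sum_{n\ge0}\tau^nR_n ,\tag{13}
$$
where all $R_n$ are rational functions. In particular,
$$
\begin{aligned}
R_0&=2+\delta+\eta,\qquad
R_1=\frac65R_0-\frac{f}{4+\delta}\left[\frac{22}{15}+\frac{8\eta}{5(3+\delta)}\right],\\
6300\,R_2&=8028R_0-\frac{f}{4+\delta}\left[19944+\frac{21408\,\eta}{3+\delta}\right]\\
&\quad+\frac{f}{(4+\delta)(5+\delta)}\left[34870+\frac{34368\,\eta}{3+\delta}+\frac{12672\,\eta\,(1+\delta+\eta)}{(3+\delta)(4+\delta)}\right].
\end{aligned}\tag{14}
$$
Up to terms of fifth degree in the $\delta_i$, the prefactor in Eq. (13) equals
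$$
\frac{6\,e^{-5\delta/3}(1+\delta+\eta)}{(1+\delta)^2(2+\delta)^2(3+\delta)}\,\exp\left[-\zeta(2)\delta^2+2\zeta(3)\delta\eta-\tfrac12\zeta(4)\delta^4\right],
$$
where $\zeta$ denotes the Riemann zeta function. The operation in Eq. (8) maps $\delta^{k-2l}\eta^l$ to $6^{-k}(k+1)!\,(l!)^2/(2l+1)!$. Omitting terms of ${\cal O}(\tau^3)$, we find
$$
\begin{aligned}
F_0&=1+\frac7{15}\tau+\frac{1543}{6300}\tau^2,\qquad
F_1=-\frac76-\frac{29}{60}\tau-\frac{89533}{378000}\tau^2,\\
F_2&=\frac{127}{108}+\frac{5597}{12960}\tau+\frac{3829289}{19440000}\tau^2-\frac{\zeta(2)}6F_0 ,
\end{aligned}\tag{15}
$$
in agreement with Eqs. (3), (5), and (9) of Ref. [10]. The next two orders are
$$
\begin{aligned}
F_3&=-\frac{7127}{5832}-\frac{281149}{699840}\tau-\frac{6290980403}{36741600000}\tau^2-\frac{\zeta(2)}3F_1+\frac{\zeta(3)}{27}F_0\\
&\approx-0.5378-0.1159\,\tau-0.0304\,\tau^2,\\[4pt]
F_4&=\frac{24157}{17496}+\frac{5719}{13824}\tau+\frac{20973664241}{125971200000}\tau^2-\frac{5\zeta(2)}9F_2+\frac{5\zeta(3)}{54}F_1-\frac{35\zeta(4)}{216}F_0\\
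&\approx0.2514+0.0003\,\tau-0.0215\,\tau^2 .
\end{aligned}\tag{16}
$$
At $\tau=0$, these agree with Refs. [4,5]. The terms that depend on $\tau$ are new.

The logarithms in Eq. (3) call for a different method, since we now keep all powers of $n_l$. Through order $1/M_t^2$, integrating out the top quark and using the equations of motion adds the following terms to the Lagrangian of $n_l$-flavour QCD [14,15]:
$$
\begin{aligned}
{\cal L}_{\rm eff}={}&-2^{1/4}G_F^{1/2}HC_1\Big\{O_1+\frac1{M_t^2}\Big[-\frac c8\,\Box O_1-\frac{c_G}{30}\,g_sO_G-\frac{11c_T}{30}\,O_T+g_s^2\sum_ic_iQ_i\Big]\Big\}\\
&+\frac{a_\mu}{M_t^2}\Big[\frac{d_G}{720}\,g_sO_G+g_s^2\sum_id_iQ_i\Big].
\end{aligned}\tag{17}
$$
Here $a_\mu=\alpha_s^{(n_l)}(\mu)/\pi$, $C_1=-a_\mu/12+{\cal O}(a_\mu^2)$, and the renormalized operators are
$$
O_1=G^a_{\mu\nu}G^{a\mu\nu},\qquad O_G=f^{abc}G^{a\mu}{}_{\nu}G^{b\nu}{}_{\rho}G^{c\rho}{}_{\mu},\qquad O_T=\partial_\mu\partial_\nu T_q^{\mu\nu}.
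$$
The $Q_i$ are chirally invariant four-quark operators, and $T_q$ is the light-quark part of the energy-momentum tensor $T=T_q+T_g$. The sign convention for $g_s$ is that of Ref. [15], whose operator $O_5$ equals $-HO_T$ up to a four-quark operator. The product $C_1O_1$ is renormalization-group (RG) invariant.

At $\mu=M_t$, the lowest-order matching conditions are $c=7/15$ and $c_G=d_G=c_T=1$ [15]. Two of them can be checked against Eq. (10). Since $O_T=-\partial_\mu\partial_\nu T_g^{\mu\nu}$, its $gq\bar q$ matrix element is $-M_H^2u_1/4$ times that of $O_1$. Equation (17) therefore gives $A=1+\tau(c/2+11c_Tu_1/30)$ at $u_2=0$, as required.

To identify the terms that matter, let $N$ be the smallest number of partons in a non-vanishing on-shell tree matrix element of an operator. We have $N=2$ for $\Box O_1$, $N=3$ for $O_G$ and $O_T$, and $N=4$ for the $Q_i$. Each operator carries a factor $g_s^{N-2}$, which for $O_T$ is supplied by the equations of motion. Every loop then costs one power of $a$, and the following rules apply.

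1. An operator in the first line of Eq. (17) enters $r$ at ${\cal O}(a^{N-2})$ or later, since its correlator with $O_1$ is scaleless below $N-1$ loops.
2. It mixes into an operator with $N'<N$ only from $N-N'+1$ loops onward, since its $N'$-parton matrix element is scaleless with fewer loops [19].
3. The operators in the second line act together with $HO_1$ and carry an extra factor $a$. They enter $r$, and the evolution of $c$, $c_G$, and $c_T$, at ${\cal O}(a^2)$ or later. The $d_i$ enter the evolution of $c$ only at ${\cal O}(a^3)$, because closing four quark legs takes two loops.

We evolve from $\mu=M_t$ to $\mu=M_H$, where the matrix elements are free of $L$. If $aL$ is counted as order one, each integration over $\ln\mu^2$ removes one power of $a$. The evolution of $c$ starts at ${\cal O}(a^2)$, so that $r$ has no terms $(aL)^k$ with $k\ge1$. For the terms $a(aL)^k$, we need the ${\cal O}(a^2)$ evolution of $c$ and the ${\cal O}(a)$ evolution of $c_G$, $d_G$, and $c_T$. The four-quark coefficients, higher anomalous dimensions, and higher matching corrections contribute only $a^2(aL)^k$ and beyond. The sole exception is the ${\cal O}(a)$ term of $c(M_t)$, which is a constant.

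The direct ${\cal O}(a)$ contributions to $r$ come from three-parton final states at tree level. Let $y_i$ be the three two-parton invariant masses squared, divided by $M_H^2$. With $\Box O_1$ omitted, the squared amplitudes of Ref. [15] and Eq. (6) give
$$
\begin{aligned}
dK_{ggg}&=\frac a2\left[\frac{1+y_1^4+y_2^4+y_3^4}{y_1y_2y_3}-\frac25c_G\tau\right]dy_1\,dy_2,\\
dK_{gq\bar q}&=\frac{an_l}3\,\frac{(1-u_1)^3}{u_1}\left[1+\frac{11}{15}c_T\tau u_1\right]du_1 .
\end{aligned}\tag{18}
$$
The terms linear in $\tau$ are integrable, and we obtain
$$
r=c(M_H)+a\left[-\frac1{10}c_G(M_H)+\frac{11n_l}{180}c_T(M_H)\right]+{\cal O}\big(a^2(aL)^k\big).\tag{19}
$$

At one loop, $O_G$ and $O_T$ do not mix, and their anomalous dimensions are known [15]. In the normalization of Eq. (17),
$$
\frac{d\ln c_G}{d\ln\mu^2}=\frac{d\ln d_G}{d\ln\mu^2}=\gamma_Ga_\mu,\qquad\frac{d\ln c_T}{d\ln\mu^2}=\gamma_Ta_\mu,\qquad\gamma_G=\frac92,\qquad\gamma_T=\frac{131}{36},\tag{20}
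$$
while $da_\mu/d\ln\mu^2=-\beta_0a_\mu^2$ with $\beta_0=11/4-n_l/6$. In particular, $d_G=c_G$ to our accuracy.

The two-loop mixing of $O_T$ into $\Box O_1$ follows from the trace anomaly. In $4-2\epsilon$ dimensions, $T_g$ has the trace $-\epsilon O_1/2$, and the counterterm of $T_q$ contains $-a_\mu n_lT_g/(6\epsilon)$. The renormalized $T_q$ thus has the trace $a_\mu n_lO_1/12$, and $T$ has the trace $-\beta_0a_\mu O_1/2$ [20]. The traceless parts, denoted by a bar, are twist-two operators and obey [21]
$$
\frac{d\bar T_q}{d\ln\mu^2}=-\left(\frac89+\frac{n_l}6\right)a_\mu\bar T_q+\frac{n_l}6a_\mu\bar T .
$$
Note that $8/9+n_l/6=\gamma_T-\beta_0$. We contract this equation with two derivatives and use
$$
\partial_\mu\partial_\nu\bar T_q^{\mu\nu}=O_T-\frac{a_\mu n_l}{48}\Box O_1,\qquad\partial_\mu\partial_\nu\bar T^{\mu\nu}=\frac{\beta_0a_\mu}8\Box O_1 .
$$
Since $a_\mu O_1$ is RG invariant at this order, the result is
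$$
\frac{dO_T}{d\ln\mu^2}=-(\gamma_T-\beta_0)a_\mu O_T+\frac{n_l\gamma_T}{48}a_\mu^2\,\Box O_1 .\tag{21}
$$
The $\mu$ independence of Eq. (17) then confirms the value of $\gamma_T$ and implies
$$
\frac{dc}{d\ln\mu^2}=a_\mu^2\left[m\,c_G-\frac{11n_l}{180}\gamma_Tc_T\right].\tag{22}
$$
The constant $m$ is the sum of two contributions. One is the two-loop mixing of $O_G$ into $\Box O_1$. The other is the one-loop divergence of the double insertion of $O_G$ and $HO_1$. Since $d_G=c_G$, only their sum is needed. It cannot depend on $n_l$, because light-quark loops occur at this order only in scaleless diagrams.

We fix $m$ from the published ${\cal O}(a^2)$ result. Let $a_t=a_{M_t}$. Dividing Eqs. (5) and (9) of Ref. [10] by the heavy-top limit and converting to the pole mass, we find
$$
r=\frac7{15}+a_t\left(\frac{49}{54}+\frac{11n_l}{180}\right)+a_t^2\left[\left(-\frac{13}{40}+\frac{133n_l}{720}-\frac{11n_l^2}{1080}\right)L+{\rm const}\right]+\cdots .\tag{23}
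$$
According to Eqs. (19), (20), and (22), the coefficient of $a_t^2L$ is
$$
-m+\frac{\gamma_G-\beta_0}{10}+\frac{11n_l\beta_0}{180}=-m+\frac7{40}+\frac{133n_l}{720}-\frac{11n_l^2}{1080}.
$$
The $n_l$ and $n_l^2$ terms agree without adjustment, and the remaining one gives $m=1/2$. The ${\cal O}(a_t)$ term of Eq. (23) fixes $c(M_t)=7/15+(136/135)a_t$.

The RG equations can now be solved. Let $\omega=a_t/a$, which equals $1-\beta_0a_tL$ to our accuracy. For $j=G,T$, we have $c_j(M_H)=\omega^{\gamma_j/\beta_0}$ and $d(a_\mu c_j)/d\ln\mu^2=(\gamma_j-\beta_0)a_\mu^2c_j$. Integrating Eq. (22) gives
$$
c(M_H)=\frac7{15}+a_t\left[\frac{136}{135}+\frac{\omega^{\gamma_G/\beta_0-1}-1}{2(\gamma_G-\beta_0)}-\frac{11n_l\gamma_T}{180}\,\frac{\omega^{\gamma_T/\beta_0-1}-1}{\gamma_T-\beta_0}\right].\tag{24}
$$

Equation (24) admits an independent test. To our accuracy, the on-shell $H\to gg$ amplitude divided by its heavy-top limit is $1+(c(M_H)/8)\,M_H^2/M_t^2$, since $O_G$ and $O_T$ have no two-gluon matrix elements below two loops. For $n_l=5$, the highest logarithms are
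$$
\frac{c(M_H)}8=\frac7{120}+\frac{17}{135}a_t+\frac{793}{10368}a_t^2L+\frac{25639}{746496}a_t^3L^2+\frac{366613}{20155392}a_t^4L^3+\cdots .\tag{25}
$$
The terms of orders $a_t$, $a_t^2$, and $a_t^3$ coincide with those in Eq. (7) of Davies, Herren, and Steinhauser [12]. Their four-loop coefficient $25639/746496$ comes from a direct diagrammatic calculation and did not enter our derivation. The last term in Eq. (25) is a five-loop prediction.

Inserting Eq. (24) into Eq. (19), we obtain our result for the inclusive width,
$$
\begin{aligned}
r=\frac7{15}+a_t\Bigg\{&\frac{49}{54}+\frac{11n_l}{180}+\frac{39-2n_l}{10(21+2n_l)}\left[\omega^{\frac{21+2n_l}{33-2n_l}}-1\right]\\
&-\frac{11n_l(33-2n_l)}{120(16+3n_l)}\left[\omega^{\frac{32+6n_l}{99-6n_l}}-1\right]\Bigg\}+{\cal O}\big(a^2(aL)^k\big).
\end{aligned}\tag{26}
$$
For large $n_l$, the ${\cal O}(n_l)$ term of Eq. (26) reduces to $11n_la/180$, with the coupling evaluated at $M_H$. This is what Eq. (15) requires. The first new term, which contributes to the width at ${\cal O}(\alpha_s^5)$, is
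$$
a_t^3L^2\left(-\frac{13}{80}+\frac{11347}{51840}n_l-\frac{3131}{77760}n_l^2+\frac{11}{6480}n_l^3\right).\tag{27}
$$
For $n_l=5$, Eq. (26) becomes
$$
\begin{aligned}
r&=\frac7{15}+a_t\left[\frac{131}{108}+\frac{29}{310}\left(\omega^{31/23}-1\right)-\frac{253}{744}\left(\omega^{62/69}-1\right)\right]\\
&=\frac7{15}+\frac{131}{108}a_t+\frac{743}{2160}a_t^2L+\frac{21383}{155520}a_t^3L^2+\frac{61837}{839808}a_t^4L^3+\cdots,
\end{aligned}\tag{28}
$$
where only the highest power of $L$ is kept at each order.

For $M_H=125$ GeV, $M_t=173$ GeV, and $\alpha_s^{(5)}(M_H)=0.1126$, we have $\tau\approx0.13$ and $L\approx0.65$. The mass-dependent part of $a^3n_l^3F_3$ then shifts $K$ by about $-9\times10^{-5}$. The term (27) contributes about $3\times10^{-7}$ to $r\tau$. Both are far below the truncation uncertainty of 0.6% quoted for the heavy-top series [5].

Since neither $n_l$ nor $L$ is large, these numbers should not be read as an estimate of the complete ${\cal O}(\alpha_s^5)$ mass correction. At that order, the terms of $r$ that have both fewer than two powers of $L$ and fewer than three powers of $n_l$ remain unknown. Equations (16) and (27) are exact constraints on a future calculation of them.

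The derivation of Eqs. (8) and (9) assumes only $\tau<1$. They therefore also describe a heavier CP-even scalar, up to the $t\bar t$ threshold, provided that it couples to gluons through its top-quark Yukawa interaction.
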